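\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Si{\Sigma}
\def\al{\alpha}
\def\om{\omega}
\def\Om{\Omega}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\mfs{\mathfrak s}
\def\dbar{\bar\partial}
\def\ov{\overline}
\def\SW{\mathrm{SW}}
\def\RSW{\widetilde{\mathrm{SW}}{}}
\def\dsw{\tilde{\mathsf d}}
\def\spinc{spin$^c$ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{Div}

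\begin{document}
\title{A corrected Seiberg-Witten sum formula\\ with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani and Safari stated a formula for the Seiberg-Witten invariants of a sum of two 4-manifolds along a surface of positive genus, in terms of relative invariants defined using a holomorphic 1-form. We show that the formula is false as stated: it fails for a K3 surface. We then give a short proof of a corrected formula. For suitable 1-forms it applies to every sum that has a homologically essential rim torus, and it computes each invariant separately instead of a sum of invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=X_1\#_\Si X_2$ be the sum of two closed oriented 4-manifolds along a connected surface $\Si$ of genus $g>0$ with opposite self-intersections. The two pieces meet along a circle bundle $\pi\colon Y\to\Si$. Morgan, Szab\'o and Taubes \cite{MST} perturbed the Seiberg-Witten (SW) equations on the neck by a holomorphic 1-form $\nu$ on $\Si$, and obtained a product formula when $\Si\cdot\Si=0$ and $c_1$ has degree $2g-2>0$ on $\Si$. The main theorem of Farajzadeh-Tehrani and Safari \cite{FS}, the third in their introduction, asserts that
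\begin{equation}\label{FS_e}
\sum_{\mfs'\in[\mfs]}\SW^X(\mfs')=\sum_{[\mfs]=\mfs_1\#\mfs_2}\ \sum_q\ \pm\,\RSW^{X_1,\Si}_\nu(\mfs_1;q)\cdot\RSW^{X_2,\Si}_\nu(\mfs_2;q)
\end{equation}
for every sum, every $\nu\ne0$, and every \spinc structure $\mfs$ whose restriction to $Y$ is pulled back from $\Si$. Here $[\mfs]$ consists of the structures that agree with $\mfs$ on both pieces, $q$ runs over effective divisors contained in $\Div(\nu)$, and $\RSW$ counts monopoles on $X_i-\Si$ with limit $q$.

\medskip\noindent
We do not prove (\ref{FS_e}) in this generality, because it is false; see Theorem~\ref{Counter_thm}. We prove it under the additional hypotheses of Definition~\ref{Adm_dfn}, in a form that separates the terms on the left.

\medskip\noindent
Consider first a single pair $(X,\Si)$, and give $M=X-\Si$ a cylindrical end $[0,\infty)\times Y$. By \emph{end data} we mean a complex structure and a K\"ahler form $\om$ on $\Si$, a real connection form $\al$ on $Y$ with $d\al=\kappa\om$ for a constant $\kappa$, and a holomorphic 1-form $\nu\neq0$. We omit $\pi^*$ from the notation. As in \cite{MST,FS}, the equations on the end are perturbed by the closed form
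$$
\eta=\sqrt2\,i*_Y(\nu+\bar\nu)=-2\sqrt2\,i\,\al\wedge\im\nu .
$$
Let $\Gamma\subset Y$ be the union of the fibers over the zeros of $\nu$.

\begin{definition}\label{Adm_dfn}
The end data are \emph{admissible} for $(X,\Si)$ if
\begin{enumerate}
\item[(a)] the zeros of $\nu$ are simple;
\item[(b)] no non-zero period of $\al\wedge\nu$ on $H_2(Y,\Gamma;\Z)$ is purely imaginary;
\item[(c)] the cohomology class of $\eta$ extends over $X-\Si$.
\end{enumerate}
\end{definition}

\noindent
The first two conditions are generic. Indeed, the periods form a countable set, so (b) holds for $e^{i\vartheta}\nu$ for all but countably many $\vartheta$. Condition (c) is topological, and by Poincar\'e duality it is automatic if $b_1(X-\Si)=0$.

\medskip\noindent
Each divisor $q$ with $0\le q\le\Div(\nu)$ determines a monopole $\gamma_q$ on $Y$, in the canonical \spinc structure twisted by $\cO(q)$; see Lemma~\ref{Static_lm}. A \emph{relative \spinc structure} $z$ is an isomorphism class of the following data: such a divisor $q$, a \spinc structure on $M$, and an identification of it over the end with the structure of $\gamma_q$. Let $\cM(z)$ be the space of monopoles on $M$ that converge exponentially to $\gamma_q$, modulo gauge transformations that converge to $1$. The canonical structure twisted by $\cO(q)$ extends over the normal bundle of $\Si$, so $z$ determines a \spinc structure $\hat z$ on $X$. When (c) holds, $z$ also has an energy $\cE(z)\in\R$, defined in Section~\ref{Energy_ss}.

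\begin{thmx}\label{Relative_thm}
If (a) holds, then for a generic compactly supported perturbation each $\cM(z)$ is a smooth oriented manifold of dimension
\begin{equation}\label{Dim_e}
\dsw(z)=\frac{c_1(\hat z)^2-2\chi(X)-3\sigma(X)}4-\deg q .
\end{equation}
If the end data are admissible, then $\cM(z)$ is compact, and its cobordism class depends only on $z$ and the end data. Moreover, among the $z$ with a given underlying \spinc structure on $M$ and with energy below a given bound, only finitely many have $\cM(z)\ne\emptyset$.
\end{thmx}

\noindent
For admissible data, let $n(z)$ be the signed count of $\cM(z)$ if $\dsw(z)=0$, and let $n(z)=0$ otherwise. This agrees with the integral over $\cM(z)$ of a power of the point class, as used in \cite{FS}, because that class vanishes (Section~\ref{Proofs_ss}).

\medskip\noindent
For a sum, we use the same metric on $Y$ and the same form $\eta$ on both sides. Two relative structures $z_1,z_2$ with the same divisor then glue to a single \spinc structure $z_1\#z_2$ on $X$.

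\begin{thmx}\label{Sum_thm}
Let $X=X_1\#_\Si X_2$ have $b^+(X)>1$, and suppose the end data are admissible for both $(X_i,\Si)$. There are signs $\varepsilon_q$ such that, for every \spinc structure $\mfs$ on $X$ of pullback type on $Y$,
\begin{equation}\label{Sum_e}
\SW^X(\mfs)=\sum_{0\le q\le\Div(\nu)}\varepsilon_q\sum_{z_1\#z_2=\mfs}n(z_1)\,n(z_2).
\end{equation}
The inner sum is over pairs with divisor $q$, and it has finitely many non-zero terms.
\end{thmx}

\noindent
The hypothesis $b^+(X_i-\Si)>0$ of \cite{FS} implies $b^+(X)>1$. To recover (\ref{FS_e}), note that a logarithmic \spinc structure $\mfs_i$ of \cite{FS}, with determinant $L$, corresponds to a choice of $\hat z$ with $c_1(\hat z)=c_1(L)+\Si$. The moduli space attached there to $(\mfs_i,q)$ is the union of the $\cM(z)$ with this $\hat z$ and this $q$.\footnote{If $m=\frac12c_1(L)\cdot\Si$, then $\deg q=g-1+m$. For $m\le0$, (\ref{Dim_e}) is the formula of \cite{FS}. For $m>0$, that paper labels the limit by $\Div(\nu)-q$, and the term $g-1-|m|$ in its dimension formula should read $g-1+m$.} Sum over these $z$ to form the series
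$$
\RSW^{X_i,\Si}_\nu(\mfs_i;q)=\sum_z n(z)\,\tau^{\cE(z)},
$$
which lies in the Novikov ring by Theorem~\ref{Relative_thm}. Energy is additive. So multiplying (\ref{Sum_e}) by $\tau^{\cE(\mfs)}$ and summing over $[\mfs]$ gives (\ref{FS_e}) as an identity of series, with $\SW^X(\mfs')$ weighted by $\tau^{\cE(\mfs')}$. If the full moduli spaces are compact, as the definition in \cite{FS} requires, then the series are finite and $\tau=1$ gives (\ref{FS_e}) itself. We do not claim that they are always finite, or that they are independent of $\nu$.

\medskip\noindent
A \emph{rim torus} is the preimage in $Y$ of a simple closed curve in $\Si$. The next result shows that a hypothesis is needed, and determines when ours can be met.

\begin{thmx}\label{Counter_thm}
\begin{enumerate}
\item[(1)] The K3 surface is a sum $X_1\#_\Si X_2$ with $b^+(X_i-\Si)>0$ for which (\ref{FS_e}) fails for every $\nu$ with simple zeros.
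\item[(2)] A sum $X$ has end data admissible on both sides if and only if some rim torus is non-zero in $H_2(X;\R)$.
\end{enumerate}
\end{thmx}

\noindent
Beyond the standard analysis recalled in Section~\ref{Facts_ss}, the proofs of Theorems~\ref{Relative_thm} and \ref{Sum_thm} rest on two identities. One integration by parts classifies the monopoles on $Y$ and rules out flow lines between them. One anticommutation relation gives non-degeneracy and the dimension formula. This replaces the eta invariants and the higher-order spectral flow computation of \cite[Sec.~3.3--3.4]{FS}. We need no Morse-Bott gluing and no compactification, and we use no result of \cite{FS}.

\medskip\noindent
Several of the ideas are borrowed. The integration by parts is Witten's \cite{Wi}, applied to the complex structure on $\R\times Y$ used in \cite{MOY,FS}. Condition (c) and series-valued relative invariants appear in Taubes' theorem for 3-tori \cite{T}. Condition (c) is also Fr\o yshov's condition (B1) in \cite{F1}, where he observes that neck-stretching compactness can fail without some such assumption. Wang \cite{W1,W2} treats the equations on $\C\times\Si$ as a Landau-Ginzburg model, and finds the monopoles on $S^1\times\Si$ and their non-degeneracy from the structure of the Hessian; Section~\ref{Hessian_ss} follows this point of view. Condition (b) is the familiar genericity of phase in such models \cite{CV}. Jabuka and Mark \cite{JM} prove product formulas with Novikov coefficients for the Ozsv\'ath-Szab\'o invariants when $\Si\cdot\Si=0$. The formula of \cite{MST} does not assume (c), and is not a special case of Theorem~\ref{Sum_thm}.

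\medskip\noindent
Section~\ref{Tour_s} fixes conventions and states the analytic facts we quote. Section~\ref{Rel_s} proves Theorems~\ref{Relative_thm} and \ref{Sum_thm}. Section~\ref{Hyp_s}, on which those proofs do not depend, proves Theorem~\ref{Counter_thm}.

\section{Background from Seiberg-Witten theory}\label{Tour_s}

\subsection{The equations on the cylinder}

Give $\R\times Y$ the metric $dt^2+\al^2+g_\Si$, with fibers of $Y$ of length $2\pi$. Let $\partial_\theta$ be the unit vertical field. Declare $\zeta=(dt+i\al)/\sqrt2$ and the $(1,0)$-forms of $\Si$ to be of type $(1,0)$. Since $d\zeta=i\kappa\om/\sqrt2$ has type $(1,1)$, this is an integrable complex structure. The form
$$
\Om=i\zeta\wedge\nu
$$
is closed and holomorphic, and the self-dual part of $\eta$ is $\Om-\ov\Om$.

\medskip\noindent
A \spinc structure of pullback type has spinor bundles $E\oplus\Lambda^{0,2}E$ and $\Lambda^{0,1}E$, where $E$ is isomorphic to a pullback from $\Si$. As in \cite{MOY,N,FS}, we use the Dirac operator of the adiabatic connection, $D_A=\sqrt2(\dbar_A+\dbar_A^*)$. It differs from the Riemannian one by a real constant times Clifford multiplication by $dt$. Let $F$ be half the curvature of the determinant line bundle, so that $F=F_A-\frac12F_{K_\Si}$. After a constant rescaling of the spinor $\Phi=(\phi,\beta)$, the equations are
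\begin{equation}\label{SW_e}
\dbar_A\phi+\dbar_A^*\beta=0,\qquad F^{0,2}=\bar\phi\beta-\ov\Om,\qquad i\Lambda F=|\beta|^2-|\phi|^2 .
\end{equation}
We write $\bar\beta=\zeta\wedge\psi$, where $\psi$ is a section of $K_\Si\otimes E^{-1}$. In temporal gauge $A$ is a path $B(t)$ of connections on $Y$. Monopoles on $Y$ are the constant solutions. A \emph{tunneling} is a non-constant solution on $\R\times Y$ of finite energy.

\subsection{Cylindrical ends and energy}\label{Energy_ss}

Write $M=M_o\cup([0,\infty)\times Y)$ with $M_o$ compact. Extend $\eta$ to an imaginary 2-form $\hat\eta$ on $M$, chosen closed if (c) holds. Cut off the extra term of the Dirac operator inside $M_o$. The equations on $M$ are
$$
D_A\Phi=0,\qquad F^+=\mu(\Phi)+\hat\eta^++\eta_o,
$$
where $\mu$ is the usual quadratic map, normalized as in (\ref{SW_e}), and $\eta_o$ is supported in $M_o$. For a sum, the data on $M_i=X_i-\Si$ glue to data on the manifold $X_T\cong X$ with neck $[-T,T]\times Y$. The extra term of the Dirac operator can be scaled to zero through equations with compact moduli spaces, so the equations on $X_T$ compute $\SW^X$.

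\medskip\noindent
Suppose $\hat\eta$ is closed. For a compact region $W$ bounded by slices, put
$$
\cE(W)=\frac12\int_W(F-\hat\eta)\wedge(F-\hat\eta)-\int_{\partial W}\langle\Phi,D_B\Phi\rangle,
$$
where $D_B$ is the Dirac operator of the oriented boundary. This is additive in $W$. For a solution on a piece of cylinder it is the drop of the Chern-Simons-Dirac function, so it is non-negative. In general, the Weitzenb\"ock identity \cite[Sec.~4.5]{KM} shows that for a solution $\cE(W)$ equals $\int_W(\frac12|F|^2+|\nabla_A\Phi|^2+\frac12|\Phi|^4)$ up to an error at most $C\int_W(1+|F|+|\Phi|^2+|\Phi||\nabla_A\Phi|)$. Therefore
\begin{equation}\label{Energy_e}
\cE(W)\ge\frac14\int_W\big(|F|^2+|\nabla_A\Phi|^2+|\Phi|^4\big)-C_W .
\end{equation}
The total energy on $M$ or on $X_T$ is $\frac12\int(F-\hat\eta)^2$. Since $\hat\eta$ is closed, Stokes' theorem shows that it depends only on $z$, respectively on $\mfs$, and not on $T$. We denote it by $\cE(z)$ or $\cE(\mfs)$. Using configurations equal to $\gamma_q$ on the ends, we see that
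$$
\cE(z_1\#z_2)=\cE(z_1)+\cE(z_2).
$$

\subsection{Compactness and gluing}\label{Facts_ss}

The gauge-fixed linearization at a constant solution has the form $\partial_t+H$, with $H$ self-adjoint and elliptic. The solution is \emph{non-degenerate} if $H$ is invertible. Assume that $Y$ carries finitely many monopoles up to gauge, all irreducible and non-degenerate. Under this assumption the following facts hold for any closed 3-manifold. They are in \cite{KM}, where non-exact forms $\eta$ are treated in Section~29; see also \cite{F1,F2}. Our Dirac operator corresponds to adding a multiple of $\|\Phi\|^2$ to the Chern-Simons-Dirac function, which is a tame perturbation in the sense of \cite{KM}.

\begin{enumerate}
\item[(F1)] \cite[Sec.~13, 24]{KM}, \cite{F1}. A finite-energy solution on a half-cylinder converges exponentially in temporal gauge, with all derivatives, to a monopole on $Y$. For generic $\eta_o$, and for generic paths of data on $M_o$, the spaces $\cM(z)$ are cut out transversely. The dimension of $\cM(z)$ is the $L^2$ index of the linearization $Q$, and its orientation line is $\det Q$.

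\item[(F2)] \cite[Sec.~5, 16, 24, 26]{KM}. Take a sequence of solutions in a fixed \spinc structure, on $M$ or on $X_{T_n}$ with $T_n\to\infty$. Suppose the integral in (\ref{Energy_e}) is bounded on each compact piece, and the energy on the end or the neck is bounded. Then a subsequence converges to a solution on $M$, or a pair of solutions on $M_1$ and $M_2$, together with a finite chain of tunnelings. If the chain is empty, then on $M$ the subsequence eventually lies in one $\cM(z)$ and converges there; on $X_{T_n}$ the limit lies in some $\cM(z_1)\times\cM(z_2)$ with $z_1\#z_2=\mfs$, and the solutions approach $\gamma_q$ in the middle of the neck.

\item[(F3)] \cite[Sec.~18, 20, 26]{KM}. Linear operators with the same invertible limit $H$ can be glued; indices add and determinant lines multiply. Two regular solutions of index $0$ on $M_1$ and $M_2$ with the same limit glue, for large $T$, to a regular solution on $X_T$, and the signs multiply if the glued orientation is used. A sequence converging to this pair with no tunnelings eventually consists of the glued solutions.
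\end{enumerate}

\section{Relative moduli spaces}\label{Rel_s}

\subsection{Monopoles on the circle bundle}

Apply $\dbar_A$ to the first equation in (\ref{SW_e}) and pair with $\beta$. By the second equation,
$$
\langle\dbar_A^2\phi,\beta\rangle\,d\mathrm{vol}=\langle F^{0,2},\bar\phi\beta\rangle\,d\mathrm{vol}=|F^{0,2}|^2d\mathrm{vol}+F\wedge\Om .
$$
In temporal gauge, $\sqrt2\,F\wedge\Om=i\,dt\wedge\nu\wedge F-dt\wedge\dot B\wedge\al\wedge\nu$. The first term integrates to zero on each slice, because $\nu$ is closed and $F|_Y$ is cohomologous to a form on $\Si$. Integrating over $[t_0,t_1]\times Y$ gives
\begin{equation}\label{Witten_e}
\|\dbar_A^*\beta\|^2+\|F^{0,2}\|^2=\frac1{\sqrt2}\int_Y\big(B(t_1)-B(t_0)\big)\wedge\al\wedge\nu+\mathsf b(t_1)-\mathsf b(t_0).
\end{equation}
Here the boundary term $\mathsf b(t)$ is the integral over $\{t\}\times Y$ of a pointwise pairing of $\beta$ with $\dbar_A^*\beta$. If the left side vanishes, then
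\begin{equation}\label{Holo_e}
\dbar_A^2=0,\qquad \phi\text{ and }\bar\beta\text{ are holomorphic},\qquad\phi\bar\beta=\Om .
\end{equation}

\begin{lemma}\label{Static_lm}
Up to gauge, the monopoles on $Y$ in \spinc structures of pullback type correspond bijectively to the divisors $0\le q\le\Div(\nu)$. The monopole $\gamma_q$ is pulled back from $E=\cO(q)$ on $\Si$, with $\phi,\psi$ holomorphic, $\phi\psi=i\nu$ and $\Div(\phi)=q$. In particular it is irreducible.
\end{lemma}

\begin{proof}
For a constant solution the right side of (\ref{Witten_e}) is zero, so (\ref{Holo_e}) holds. The curvature has type $(1,1)$ and is annihilated by $\partial_t$, hence also by $\partial_\theta$. Likewise $\phi$ and $\psi$ are parallel along the fibers. Since $\phi\ne0$ off $\Gamma$, the holonomy of every fiber is trivial, and the solution descends to $\Si$. The holomorphic triple $(E,\phi,\psi)$ is determined up to isomorphism by $q=\Div(\phi)$, and every $q$ occurs.

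It remains to choose the metric on $E$. Multiplying a fixed metric by $e^{2u}$ turns the last equation of (\ref{SW_e}) into
$$
\Delta u+|\phi|^2e^{2u}-|\psi|^2e^{-2u}=f
$$
for a given function $f$, with $\Delta\ge0$. This Kazdan-Warner equation (cf.\ \cite{BW}) has at most one solution by the maximum principle. For existence, choose constants $c_\pm$ for which $\Delta u_+=f+1-c_+|\phi|^2$ and $\Delta u_-=f-1+c_-|\psi|^2$ are solvable. For large $C$, the functions $u_--C\le u_++C$ are a subsolution and a supersolution.
\end{proof}

\noindent
From now on we assume (a). Then $\phi$ and $\psi$ have no common zero.

\subsection{Non-degeneracy}\label{Hessian_ss}

Let $\dbar_h$ be the horizontal part of $\dbar_A$. The Dirac equation reads
$$
\tfrac1{\sqrt2}(\nabla_t+i\nabla_\theta)\phi+\ov{\dbar_h\psi}=0,\qquad
\tfrac1{\sqrt2}(\nabla_t+i\nabla_\theta)\psi-\ov{\dbar_h\phi}=0 .
$$
We linearize at $\gamma_q$. Write the $(0,1)$-part of the variation of $A$ as $v\bar\zeta+b$ with $b$ horizontal. Let $x,y$ be the variations of $\phi,\psi$, and put $\xi=(b,x,y)$. All the bundles are pulled back from $\Si$, so $\partial_\theta$ acts on their sections. Define
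$$
\delta v=(-\dbar_hv,\ \phi v,\ -\psi v),\qquad
S\xi=\big(-\ov{(\psi x+\phi y)},\ \ \ov{(\dbar_hy-\psi b)},\ \ -\ov{(\dbar_hx+\phi b)}\big).
$$
The operator $S$ is antilinear, and symmetric for the real inner product. Since $\phi$ and $\psi$ are holomorphic, $S\delta=0$, and hence $\delta^*S=0$.

\medskip\noindent
The first two equations of (\ref{SW_e}) linearize to $\frac1{\sqrt2}(\partial_t+i\partial_\theta)\xi+S\xi+\delta v=0$. The third linearizes to the real part of
$$
\tfrac1{\sqrt2}(\partial_t-i\partial_\theta)v+\delta^*\xi+\tfrac\kappa{\sqrt2}\re v=0,
$$
where the last term comes from $d\bar\zeta$. The imaginary part is the Coulomb gauge condition. Thus $H=H_1$, where
$$
H_s=J\partial_\theta+D+s\kappa R,
$$
$$
J(\xi,v)=(i\xi,-iv),\qquad D(\xi,v)=\sqrt2\,(S\xi+\delta v,\ \delta^*\xi),\qquad R(\xi,v)=(0,\re v).
$$
The operator $D$ commutes with $\partial_\theta$. Because $S$ is antilinear and $\delta$ is linear,
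\begin{equation}\label{Anti_e}
JD=-DJ,\qquad\text{and so}\qquad H_0^2=-\partial_\theta^2+D^2 .
\end{equation}

\begin{lemma}\label{Nondeg_lm}
The operator $H_s$ is invertible for all $s\in[0,1]$. In particular, $\gamma_q$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $L=\Delta_Y+2|\phi|^2+2|\psi|^2$, a real positive operator on functions. The bracket of an oriented orthonormal horizontal frame has vertical part $-\kappa\partial_\theta$. Therefore
$$
L+i\kappa\partial_\theta=-\partial_\theta^2+2\delta^*\delta,
$$
which is also positive. By convexity, $L+ic\kappa\partial_\theta$ is positive for all $c\in[0,1]$.

Suppose $H_s(\xi,v)=0$, and write $v=v_1+iv_2$. Apply $H_0$ and take the last component. By (\ref{Anti_e}) we get $(L+i\kappa\partial_\theta)v=is\kappa\,\partial_\theta v_1$, that is,
$$
Lv_1=\kappa\,\partial_\theta v_2,\qquad Lv_2=-(1-s)\kappa\,\partial_\theta v_1 .
$$
With $c=\sqrt{1-s}$, these give $(L+ic\kappa\partial_\theta)(cv_1+iv_2)=0$. So $v_2=0$, and then $v_1=0$.

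Now $H_0(\xi,0)=0$, and (\ref{Anti_e}) gives $S\xi=0$ and $\delta^*\xi=0$. Since $\psi x+\phi y=0$ and $\phi,\psi$ have no common zero, $(x,y)=(\phi f,-\psi f)$ for a smooth function $f$. Then $\dbar_hx+\phi b=0$ gives $b=-\dbar_hf$. Thus $\xi=\delta f$ and $\delta^*\xi=0$, so $\xi=0$.
\end{proof}

\noindent
By Lemmas~\ref{Static_lm} and \ref{Nondeg_lm}, the facts (F1)--(F3) apply.

\subsection{Dimension}

Let $N$ be the normal bundle of $\Si$, viewed as $\R\times Y$ with $\Si$ added at $t=+\infty$. The complex structure extends over $N$. Give the fibers a rotation-invariant metric that is cylindrical for $t\le0$, and give $N$ the canonical \spinc structure twisted by $E=\cO(q)$. Let $Q_N$ be the linearization at a configuration equal to $\gamma_q$ on the end. Gluing $N$ to $M$ gives $(X,\hat z)$, where the index is the first term of (\ref{Dim_e}). By (F3), formula (\ref{Dim_e}) follows from the next lemma.

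\begin{lemma}\label{Index_lm}
The index of $Q_N$ is $\deg q$.
\end{lemma}

\begin{proof}
Let $\ind_\epsilon$ be the real index on $e^{\epsilon|t|}L^2$. It is defined, and stable under deformation, when $\epsilon$ is not in the spectrum of the limiting operator. As $\epsilon$ increases past an eigenvalue, it increases by the multiplicity \cite{LM}.

By Lemma~\ref{Nondeg_lm}, we may replace $H_1$ by $H_0$ without changing the index. Next, scale the terms of $D$ containing $\phi$ or $\psi$ down to zero. The relations (\ref{Anti_e}) persist. They show that an eigenvector with eigenvalue in $(-1,1)$ is killed by $\partial_\theta$, so that $J$ carries it to an eigenvector with the opposite eigenvalue. Hence the mean index $\frac12(\ind_\epsilon+\ind_{-\epsilon})$ does not depend on the choice of a generic $\epsilon\in(0,1)$. It is therefore constant along the deformation. At the start it equals $\ind Q_N$.

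Let $\cD=\dbar+\dbar^*$ on $N$. At the end of the deformation our operator is, up to a compactly supported term of order zero, the direct sum of
$$
\cD\colon\Om^{0,\rm even}(E)\to\Om^{0,\rm odd}(E)\qquad\text{and}\qquad\cD\colon\Om^{0,\rm odd}\to\Om^{0,\rm even}.
$$
We compute their kernels as in the multiplicativity of the index \cite{AS}. Write $\cD=\cD_v+\cD_h$ as a sum of vertical and horizontal parts. These anticommute, since the fiber operator is rotation-invariant. A bounded solution $u$ of $\cD u=0$ converges exponentially to a form pulled back from $\Si$. So $\cD_vu=-\cD_hu$ decays, and integration by parts gives $\|\cD_vu\|^2+\|\cD_hu\|^2=0$.

On a fiber $\C$, a bounded holomorphic function is constant, and an antiholomorphic 1-form bounded in the cylindrical metric is zero. Thus the bounded solutions are exactly the pullbacks of the harmonic forms in $H^0(\Si,E)\oplus H^1(\Si,E)$, and no non-zero solution decays. For small $\epsilon>0$, the first summand therefore has $\ind_\epsilon=2h^0(E)$ and $\ind_{-\epsilon}=-2h^1(E)$. Its mean index is $\chi(E)$. In the same way the second summand has mean index $-\chi(\cO)$. By Riemann-Roch the sum is $\deg q$.
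\end{proof}

\subsection{Absence of tunnelings}

\begin{proposition}\label{Tunnel_prp}
If (a) and (b) hold, there are no tunnelings in \spinc structures of pullback type.
\end{proposition}

\begin{proof}
Take a finite-energy solution in temporal gauge, with limits $(B_\pm,\phi_\pm,\beta_\pm)$. The limits satisfy $\dbar^*\beta_\pm=0$. So the right side of (\ref{Witten_e}) tends to $I/\sqrt2$, where
$$
I=\int_Y(B_+-B_-)\wedge\al\wedge\nu .
$$
In particular $I$ is real.

On $Y-\Gamma$ write $\phi_+=f\phi_-$. By Lemma~\ref{Static_lm}, $\nabla_{B_\pm}\phi_\pm\wedge\nu=0$. Hence $(B_+-B_-)\wedge\nu=-f^{-1}df\wedge\nu$. At distance $r$ from $\Gamma$, the form $f^{-1}df$ is $O(1/r)$, and $\al\wedge\nu$ has a local primitive that is $O(r^2)$. By Stokes' theorem we may subtract from $\al\wedge\nu$ the differential of a cut-off primitive without changing $I$. Thus $I$ is $\pm2\pi i$ times the period of $\al\wedge\nu$ on the class in $H_2(Y,\Gamma;\Z)$ dual to $[f^{-1}df/2\pi i]\in H^1(Y-\Gamma;\Z)$. This period is purely imaginary, so it is zero by (b). Therefore (\ref{Holo_e}) holds on $\R\times Y$.

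The divisor of $\Om$ is the disjoint union of the cylinders $\R\times\Gamma$, each with multiplicity one. So $\phi$ vanishes on the cylinders over some $q\le\Div(\nu)$, and $\beta$ vanishes on the others. The same is true of the limits, so both are gauge equivalent to $\gamma_q=(A_q,\phi_q,\beta_q)$. Dividing $\phi$ by $\phi_q$ gives an isomorphism of holomorphic line bundles. After a gauge transformation, therefore,
$$
\phi=e^u\phi_q,\qquad\beta=e^{-u}\beta_q,\qquad A=A_q+\partial u-\dbar u
$$
for a real function $u$. Since $\phi_q$ and $\beta_q$ have no common zero, $u\to0$ uniformly at both ends. The last equation of (\ref{SW_e}) becomes
$$
-2i\Lambda\partial\dbar u+|\phi_q|^2(e^{2u}-1)+|\beta_q|^2(1-e^{-2u})=0 .
$$
This excludes a positive maximum and a negative minimum. So $u=0$ and the solution is constant.
\end{proof}

\subsection{Conclusion; proofs of Theorems~\ref{Relative_thm} and \ref{Sum_thm}}\label{Proofs_ss}

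We first fix orientations by the usual method \cite[Sec.~20]{KM}. Setting the spinor to zero in $Q$ gives $Q^0=(d^*+d^+)\oplus D_A$, which is Fredholm after conjugation by a small exponential weight. Choose, once for each $q$, an operator $P_q$ on the cylinder that interpolates between the limit of this weighted operator and $H$. Then $Q$ is homotopic to $Q^0$ glued to $P_q$, so
$$
\det Q\cong\det(d^*+d^+)\otimes\det D_A\otimes\det P_q .
$$
The middle factor has its complex orientation. The other two depend neither on the configuration nor, for fixed $q$, on $z$. Orienting them orients every $\cM(z)$.

For a sum, use opposite weights on $M_1$ and $M_2$, and use the reverse of $P_q$ on $M_2$. Under gluing the two interpolations cancel, the Dirac operators glue complex linearly, and the operators $d^*+d^+$ glue independently of $z_1,z_2$. So the glued orientation differs from the one given by a fixed homology orientation of $X$ by a sign $\varepsilon_q$ that depends only on $q$.

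\begin{proof}[Proof of Theorem~\ref{Relative_thm}]
The first assertion follows from (F1), Lemma~\ref{Index_lm} and the preceding paragraphs. Suppose the data are admissible. The energy of the end is non-negative, and that of a compact piece is bounded below by (\ref{Energy_e}). So an upper bound on the total energy bounds both, and gives the hypotheses of (F2). By Proposition~\ref{Tunnel_prp} the chain of tunnelings is empty. This proves compactness and finiteness. The same argument along a generic path of data on $M_o$ gives the cobordism.
\end{proof}

\noindent
The point class is the Chern class of the line bundle formed from the determinant line at a base point. A non-vanishing spinor at the base point trivializes the associated circle bundle of framings. The spinor of $\gamma_q$ is nowhere zero, so by compactness this applies on $\cM(z)$ once the base point is far out on the end. Hence the point class vanishes on $\cM(z)$.

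\begin{proof}[Proof of Theorem~\ref{Sum_thm}]
Choose generic perturbations on $M_1$ and $M_2$. If $z_1\#z_2=\mfs$, then $\cE(z_1)+\cE(z_2)=\cE(\mfs)$, and each term is bounded below when its moduli space is non-empty. By Theorem~\ref{Relative_thm}, the space
$$
\mathcal P=\bigsqcup_{z_1\#z_2=\mfs}\cM(z_1)\times\cM(z_2)
$$
has finitely many non-empty pieces and is compact. By (F3), $\dsw(z_1)+\dsw(z_2)$ is the expected dimension $\mathsf d$ for $(X,\mfs)$.

Every solution on $X_T$ has energy $\cE(\mfs)$, whatever $T$ is. As in the previous proof, (F2) and Proposition~\ref{Tunnel_prp} show that any sequence of solutions with $T\to\infty$ has a subsequence converging to a point of $\mathcal P$.

If $\mathsf d=0$, then $\mathcal P$ is a finite set of pairs of regular solutions of index $0$. By (F3), for large $T$ the moduli space on $X_T$ is regular and is in bijection with $\mathcal P$. Counting with signs gives (\ref{Sum_e}).

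If $\mathsf d\ne0$, every term on the right of (\ref{Sum_e}) vanishes. For $\mathsf d<0$ so does the left side. For $\mathsf d>0$ and large $T$, every solution has non-zero spinor at a fixed point in the middle of the neck. This persists under a small perturbation that makes the moduli space regular. So the point class vanishes, and $\SW^X(\mfs)=0$.
\end{proof}

\section{The role of the hypotheses}\label{Hyp_s}

\begin{proof}[Proof of Theorem~\ref{Counter_thm}(1)]
Let $X_1$ be a K3 surface that double covers $\C P^2$. The preimage of a generic line has genus $2$ and square $2$. Add a small handle to obtain $\Si$, of genus $3$ and square $2$. Let $X_2$ be the $S^2$-bundle over $\Si$ with sections of square $\pm2$, and take the sum along the negative section. Then $X_2-\Si$ is the normal bundle of $\Si$ in $X_1$, so $X=X_1$. Also $b^+(X_1-\Si)=2$ and $b^+(X_2-\Si)=1$.

Let $\mfs$ be the spin structure. It extends over the normal bundle, so it is of pullback type. It is the only \spinc structure on K3 with non-zero invariant, and that invariant is $\pm1$ \cite{Wi}. So the left side of (\ref{FS_e}) is $\pm1$.

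Let $z$ be any relative structure on $X_1-\Si$ lying over the spin structure. Then $c_1(\hat z)=2a\,\mathrm{PD}[\Si]$ for an integer $a$. Evaluating on $\Si$ gives
$$
4a=2\deg q+\chi(\Si)+\Si\cdot\Si=2\deg q-2 .
$$
So $\deg q=2a+1$, and $0\le\deg q\le4$ forces $a\in\{0,1\}$. Since $2\chi+3\sigma=0$ for K3, formula (\ref{Dim_e}) gives
$$
\dsw(z)=2a^2-2a-1=-1 .
$$
The first part of Theorem~\ref{Relative_thm} uses only (a). Hence all these moduli spaces are generically empty, and the right side of (\ref{FS_e}) is $0$.
\end{proof}

\noindent
The contradiction does not depend on our dimension formula. The formula of \cite{FS} gives the odd number $2a^2-1$, so it too leaves no term on the right. In this example the rim tori bound in $X_2-\Si$, and (c) fails for every $\nu$. The convergence argument of \cite[Sec.~3.6]{FS} needs a bound on the energy of the neck that is independent of $T$, and this is what (c) provides.

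\begin{proof}[Proof of Theorem~\ref{Counter_thm}(2)]
By Mayer-Vietoris, (c) holds on both sides exactly when $[\al\wedge\im\nu]$ extends over $X$. The integral of this form over the rim torus of a curve $\ell$ is $\pm2\pi\int_\ell\im\nu$, which is non-zero for some $\ell$. This proves necessity.

Conversely, let $w\in H^2(X;\R)$ be non-zero on a rim torus. The integral of $w|_Y$ along the fibers is a non-zero class in $H^1(\Si;\R)$. By Hodge theory we can choose $\nu\ne0$ so that $\al\wedge\im\nu$ has the same fiber integral. We now adjust the data in three steps, keeping $\om$ fixed and changing $\al$ only by closed forms.

First we split multiple zeros in the usual way. Near such a zero write $\nu=d(u^k)$ in a holomorphic coordinate $u$, and replace it by $d(u^k+\epsilon\rho u)$, where $\rho$ is a cutoff function equal to $1$ near $0$. For small $\epsilon$, the new form is holomorphic with simple zeros where $\rho=1$, and $\re\nu\wedge\im\nu>0$ away from its zeros. So it is holomorphic for a new complex structure, and its cohomology class is unchanged. This gives (a).

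Next, by the Gysin sequence, $w|_Y-[\al\wedge\im\nu]$ is a multiple of $[\re\nu\wedge\im\nu]$. Adding a multiple of $\re\nu$ to $\al$ removes it. This gives (c).

Finally, let $Z$ be the zero set of $\nu$. Add to $\re\nu$ a small closed form $\lambda$ supported away from $Z$, again adjusting the complex structure, and add $s\im\nu$ to $\al$. This preserves $\al\wedge\im\nu$, hence (a) and (c). To first order, $\al\wedge\re\nu$ changes by $\al\wedge\lambda+s\im\nu\wedge\re\nu$. These classes span $H^2(Y,\Gamma;\R)$, by the exact sequence
$$
H^2(\Si,Z;\R)\to H^2(Y,\Gamma;\R)\to H^1(\Si,Z;\R).
$$
So $[\al\wedge\re\nu]$ ranges over an open set, and we may choose it non-zero on every non-torsion class in $H_2(Y,\Gamma;\Z)$. This gives (b).
\end{proof}

\begin{remark}
Condition (b) cannot be dropped from Proposition~\ref{Tunnel_prp}. Take $Y=T^3$, $\Si=\C/(\Z+i\Z)$, $\al=d\theta$ and $\nu=dx+i\,dy$. Then $\eta^+$ is a multiple of $i(dt\wedge dx+dy\wedge d\theta)$, which is $i$ times a K\"ahler form on $(\R\times S^1_x)\times T^2_{y,\theta}$. Vortices on $\R\times S^1_x$ pull back to tunnelings; see \cite{T}. The period of $\al\wedge\nu$ on $T^2_{y,\theta}$ is $\pm2\pi i$. The argument of \cite[Sec.~3.5]{FS}, which excludes tunnelings for every $\nu$, treats the integral $I$ as zero.
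\end{remark}

\end{document}
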